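# One extra Gaussian row: a short proof of the Guédon–Litvak–Tatarko–Vritsiou bound for random sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guédon, Litvak, Tatarko and Vritsiou bounded the radius of a random section of a convex body by the radius and the Gaussian width of one of its projections. Their proof uses a pseudo-inverse, the Chevet–Gordon inequality, Gaussian concentration and the Rudelson–Vershynin theorem on smallest singular values. We give a one-page proof that uses only Gaussian concentration. It estimates a single probability in two ways, and it gives a stronger statement with explicit constants. Changing its last step removes the radius term altogether. The resulting inequality contains both their theorem and, up to an absolute constant, the low $M^*$-estimate.

## 1. Introduction

Let $K\subset\mathbb R^N$ be a compact convex set containing $0$, not necessarily symmetric. Write
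$$R(K)=\max_{y\in K}|y|,\qquad h_K(x)=\max_{y\in K}\langle x,y\rangle,\qquad \ell_*(K)=\mathbb E\,h_K(X),$$
where $X$ is a standard Gaussian vector. A linear map between Euclidean spaces is *standard Gaussian* if its matrix in orthonormal bases has independent $N(0,1)$ entries.

For $1\le n\le N$, the kernel of a standard Gaussian map $\Gamma:\mathbb R^N\to\mathbb R^n$ is a uniformly distributed subspace of codimension $n$. The *random radius* of $K$ is
$$\mathcal R_n(K)=R(K\cap\ker\Gamma).$$
Given a subspace $E$ of codimension $k$, with orthogonal projection $P_E$, we write throughout
$$T=P_EK,\qquad r=R(T),\qquad w=\ell_*(T),\qquad d=n-k+1 .$$

### Known results

The classical bound is the low $M^*$-estimate of Milman [7], Pajor and Tomczak-Jaegermann [9] and Gordon [3]. It says that $\mathcal R_n(K)\le C\ell_*(K)/\sqrt n$ with high probability. It is weak when $K$ has a few very long directions. Bounds that disregard such directions were proved for ellipsoids by Hinrichs, Krieg, Novak, Prochno and Ullrich [5], and for $p$-ellipsoids by Hinrichs, Prochno and Sonnleitner [6]. The main theorem of Guédon, Litvak, Tatarko and Vritsiou treats all convex bodies.

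**Theorem A** ([GLTV, Theorem 1.1]). *There are universal constants $C\ge2$ and $0<\gamma<1$ with the following property. Let $0<\varepsilon\le 1/(2C)$ and $1\le k\le n\le N$. Let $K\subset\mathbb R^N$ be a convex body with $0$ in its interior, and let $E$ have codimension $k$. Then*
$$\mathcal R_n(K)\le \frac{6\sqrt{\log(1/\varepsilon)}}{\varepsilon}\sqrt{\frac{2n}{d}}\;r+\frac{2\sqrt n}{\varepsilon d}\,w$$
*with probability at least $1-3(C\varepsilon)^d-ke^{-\gamma n}$.*

The proof in [GLTV] is the only one I know of. It resembles the analysis of the randomized SVD in [4, §10] and has four stages:

1. Solve $\Gamma y=0$ for $P_{E^\perp}y$, using the pseudo-inverse of an $n\times k$ Gaussian block.
2. Bound the conditional mean of the resulting operator norm by the Chevet–Gordon inequality.
3. Apply Gaussian concentration.
4. Bound the operator and Hilbert–Schmidt norms of the pseudo-inverse, by applying the Rudelson–Vershynin theorem [12] to $k$ nested submatrices and taking a union bound.

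### What is new

The main contribution is the proof of the following theorem in Section 2. That proof has no pseudo-inverse, singular values, Gaussian comparison inequality, net or union bound.

**Theorem 1.** *Let $K\subset\mathbb R^N$ be a compact convex set containing $0$. Let $1\le n\le N$, and let $E$ have codimension $k$, where $0\le k\le n$. For every $t>0$,*
$$\mathbb P\big(\mathcal R_n(K)>t\big)\le\left(\frac{50\sqrt n\,(w+r\sqrt d)}{d\,t}\right)^{d}.$$

**Theorem 1 implies Theorem A.** If $n=N$, then $\mathcal R_n(K)=0$ almost surely. Otherwise $r>0$, and we take $t=2\sqrt n\,(w+r\sqrt d)/(\varepsilon d)$. This gives
$$\mathcal R_n(K)\le\frac2\varepsilon\sqrt{\frac nd}\;r+\frac{2\sqrt n}{\varepsilon d}\,w
\qquad\text{with probability at least } 1-(25\varepsilon)^d .$$
For $\varepsilon\le1/50$ we have $2\le6\sqrt{2\log(1/\varepsilon)}$. So Theorem A holds with $C=25$ and any $\gamma$. Neither the factor $\sqrt{\log(1/\varepsilon)}$ nor the term $ke^{-\gamma n}$ is needed.

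A few more lines, in Section 3, show that the term containing $r$ is not needed either.

**Theorem 2.** *Under the hypotheses of Theorem 1, for every $t>0$,*
$$\mathbb P\big(\mathcal R_n(K)>t\big)\le\left(\frac{200\sqrt n\;w}{d\,t}\right)^{d}.$$

For $k\ge1$, this gives Theorem A with $C=100$ and the first summand deleted. For $k=0$, it gives the low $M^*$-estimate, though with a much worse constant than Gordon's. These two bounds are described as incomparable in [GLTV, Remark 1.3], and I have not found their common strengthening in the literature. The recent characterization by Mourtada [8] concerns a different regime, that of low-dimensional sections.

Section 4 is a supplement and is not used in the proofs of Theorems 1 and 2. It reproves the second lower bound of [GLTV] and their dichotomy for $p$-ellipsoids, again without comparison inequalities.

**Credit for ideas.** Sankar, Spielman and Teng [13] bound the norm of the inverse of a Gaussian matrix by testing it on an independent Gaussian vector. Step 1 below adapts that device. We use the test vector at a deviation of size $\sqrt d$. This costs a factor $C^d$, which a $d$-dimensional small-ball estimate absorbs. Projecting away the span of some columns, as in Step 2, is a standard move in random matrix theory. Concentration of the mean width of a random image, used in Section 3, is studied in [10].

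## 2. Proof of Theorem 1

### Two standard facts

Write $\|Z\|_{L^d}=(\mathbb E|Z|^d)^{1/d}$. Gaussian concentration [2, Theorem 5.5] states that, for an $L$-Lipschitz function $f$ and a standard Gaussian vector $X$,
$$\mathbb E\,e^{\lambda(f(X)-\mathbb Ef(X))}\le e^{\lambda^2L^2/2}\qquad(\lambda\in\mathbb R).\tag{1}$$
We use its moment form: if also $f\ge0$, then
$$\|f(X)\|_{L^d}\le\mathbb Ef(X)+L\sqrt d.\tag{2}$$
To deduce (2), let $V=(f(X)-\mathbb Ef(X))/(L\sqrt d)$. Since $x_+\le e^{x-1}$, we have $\mathbb EV_+^d\le e^{-d}\,\mathbb Ee^{dV}\le1$.

Next, if $\eta$ is standard Gaussian in $\mathbb R^d$ and $D$ is a Borel set, then
$$\mathbb P(\eta\in D)\le(2\pi)^{-d/2}\operatorname{vol}(D)\le\Big(\frac ed\Big)^{d/2}\frac{\operatorname{vol}(D)}{\operatorname{vol}(B_2^d)}.\tag{3}$$
The second inequality holds because the density of $\eta$ is at least $(2\pi e)^{-d/2}$ on $\sqrt d\,B_2^d$ and has total mass $1$.

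### The proof

Let $A:\mathbb R^N\to\mathbb R^{n+1}$ be the standard Gaussian matrix obtained by placing one extra independent row $u$ on top of $\Gamma$. Let $\xi$ be a standard Gaussian vector in $\mathbb R^{n+1}$, independent of $A$. Put
$$s=\frac t2\sqrt{\frac dn}.$$
We estimate $\mathbb P(s\xi\in AK)$ from below and from above.

**Step 1: a long vector in the section gives a long segment in $AK$.** The law of $A$ is invariant under rotations of $\mathbb R^{n+1}$, so $\mathbb P(x\in AK)$ depends only on $|x|$. Hence
$$\mathbb P(s\xi\in AK)=\mathbb P\big(s|\xi|e_1\in AK\big).$$

Fix a value of $\Gamma$ for which $\mathcal R_n(K)>t$, and pick $y\in K\cap\ker\Gamma$ with $|y|=t$. Then
$$Ay=\langle u,y\rangle e_1=tg\,e_1,$$
where $g$ is standard normal and independent of $\xi$. If $g\ge\sqrt d$ and $|\xi|\le2\sqrt n$, then $s|\xi|\le tg$, and so $s|\xi|e_1\in[0,Ay]\subset AK$.

Since $\mathbb E|\xi|^2=n+1\le 2n$, Markov's inequality gives $\mathbb P(|\xi|\le2\sqrt n)\ge1/2$. Also, $g$ has the law of $(g_1+\dots+g_d)/\sqrt d$ with independent standard normal $g_i$, so $\mathbb P(g\ge\sqrt d)\ge\mathbb P(g_1\ge1)^d\ge7^{-d}$. Averaging over $\Gamma$,
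$$\mathbb P\big(\mathcal R_n(K)>t\big)\le14^d\;\mathbb P(s\xi\in AK).\tag{4}$$

**Step 2: project away the image of $E^\perp$.** Fix the restriction of $A$ to $E^\perp$, which is independent of $(A|_E,\xi)$. Its range has dimension at most $k=n+1-d$. So there is a $d\times(n+1)$ matrix $Q$ with orthonormal rows that vanishes on this range.

The map $G=QA|_E:E\to\mathbb R^d$ and the vector $\eta=Q\xi$ are independent and standard Gaussian, whatever the fixed restriction is. Moreover $QAy=GP_Ey$ for every $y$, so $QAK=GT$. Therefore
$$\mathbb P(s\xi\in AK)\le\mathbb P(s\eta\in GT).\tag{5}$$

**Step 3: a Gaussian vector is rarely short.** Let $\theta=\eta/|\eta|$. If $s\eta\in GT$, taking the inner product with $\theta$ gives
$$s|\eta|\le Z:=h_T(G^{\mathsf T}\theta).$$
For each fixed $\eta\ne0$, the vector $G^{\mathsf T}\theta$ is standard Gaussian in $E$. So $Z$ is independent of $\eta$ and has mean $w$. Since $h_T$ is nonnegative and $r$-Lipschitz, (2) gives $\|Z\|_{L^d}\le w+r\sqrt d$. Conditioning on $Z$ and applying (3) to a ball,
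$$\mathbb P(s\eta\in GT)\le\mathbb P\big(|\eta|\le Z/s\big)\le\Big(\frac ed\Big)^{d/2}\,\frac{\mathbb EZ^d}{s^d}\le\left(\frac{2\sqrt{en}\,(w+r\sqrt d)}{d\,t}\right)^d.\tag{6}$$

Combining (4), (5) and (6) proves Theorem 1, because $28\sqrt e<50$. ∎

**Remark.** Even the citation of (1) can be avoided, by the following argument of Maurey and Pisier [11]. By mollification, assume that $f$ is smooth. Let $X'$ be an independent copy of $X$, and set $X_\varphi=X\sin\varphi+X'\cos\varphi$. For each $\varphi$, the vectors $X_\varphi$ and $\partial_\varphi X_\varphi$ are independent and standard Gaussian. Jensen's and Minkowski's inequalities give
$$\|f(X)-\mathbb Ef(X)\|_{L^d}\le\|f(X)-f(X')\|_{L^d}\le\int_0^{\pi/2}\big\|\langle\nabla f(X_\varphi),\partial_\varphi X_\varphi\rangle\big\|_{L^d}\,d\varphi\le\frac\pi2L\sqrt d .$$
Using this in place of (2) proves Theorem A from first principles, with $C=40$.

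## 3. Proof of Theorem 2

Keep Steps 1 and 2. In Step 3, use Urysohn's inequality [1, Theorem 1.5.11]. It states that every nonempty compact convex set $D\subset\mathbb R^d$ satisfies
$$\frac{\operatorname{vol}(D)}{\operatorname{vol}(B_2^d)}\le\Big(\int_{S^{d-1}}h_D\,d\mu\Big)^d,$$
where $\mu$ is the uniform probability measure on the sphere.

For $D=GT$, the integral is
$$W(G)=\int_{S^{d-1}}h_T(G^{\mathsf T}\theta)\,d\mu(\theta).$$
This function is nonnegative and has mean $w$. Averaging over $\theta$ reduces the Lipschitz constant by a factor $\sqrt d$:
$$|W(G)-W(G')|\le r\Big(\int|(G-G')^{\mathsf T}\theta|^2\,d\mu(\theta)\Big)^{1/2}=\frac r{\sqrt d}\,\|G-G'\|_{HS}.$$
So (2) gives $\|W(G)\|_{L^d}\le w+r$.

The set $T$ contains a segment $[0,z]$ of length $r$, so $w\ge r/\sqrt{2\pi}$ and hence $w+r\le4w$. Conditioning on $G$ and applying (3) to $s^{-1}GT$, we get
$$\mathbb P(s\eta\in GT)\le\Big(\frac ed\Big)^{d/2}\,\frac{\mathbb E\,W(G)^d}{s^d}\le\left(\frac{8\sqrt{en}\;w}{d\,t}\right)^d.$$
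Together with (4) and (5), this proves Theorem 2. ∎

## 4. Supplement: the lower bound and the dichotomy

There are two general lower bounds in [GLTV]. The first, their Theorem 1.5, already has an elementary proof. The second, their Theorem 1.8, is proved there using Gordon's min–max theorem, with failure probability $2e^{-2n}$. We show that (1) and a standard net suffice.

**Proposition 3.** *Let $K\subset\mathbb R^N$ be a convex body with $0$ in its interior. Let $1\le n<N$, and let $E$ have any codimension $1\le k<N$. Put $\rho=R(K\cap E^\perp)$, and let $\delta>0$ satisfy $T\subset\delta K$. If $w\ge6\sqrt n\,r$, then with probability at least $1-e^{-2n}$,*
$$\mathcal R_n(K)\ge\Big(\frac1\rho+\frac{6\delta\sqrt n}{w}\Big)^{-1}.$$

*Proof.* In this proof, put $s=w/(6\sqrt n)$, so that $s\ge r$. Choose a unit vector $v\in E^\perp$ with $\rho v\in K$. Then $\xi=\Gamma v$ and $G=\Gamma|_E$ are independent and standard Gaussian.

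It suffices to show that $0\in D:=GT+s\xi$ with the stated probability. On that event, some $z\in T$ satisfies $z+sv\in\ker\Gamma$. This vector has length at least $s$ and lies in $(\delta+s/\rho)K$, which gives the claimed bound.

Fix $\theta\in S^{n-1}$. Let $z_\theta\in T$ be the almost surely unique maximizer of $\langle G^{\mathsf T}\theta,\cdot\rangle$ on $T$. The point $Gz_\theta+s\xi$ of $D$ equals $w\theta+Y_\theta$, where
$$Y_\theta=\big(h_T(G^{\mathsf T}\theta)-w\big)\theta+P_{\theta^\perp}Gz_\theta+s\xi .$$
The objects $G^{\mathsf T}\theta$, $P_{\theta^\perp}G$ and $\xi$ are independent. The vector $z_\theta$ depends only on the first of them, and $|z_\theta|\le r$. Integrate out the last two, and then apply (1) to the first. This gives
$$\mathbb E\,e^{\langle a,Y_\theta\rangle}\le e^{(r^2+s^2)|a|^2/2}\le e^{s^2|a|^2}\qquad(a\in\mathbb R^n).$$
Averaging over $a\sim N(0,\tfrac{2}{5s^2}I_n)$ yields $\mathbb E\,e^{|Y_\theta|^2/(5s^2)}\le5^{n/2}$. Since $5w/6=5s\sqrt n$, Markov's inequality gives
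$$\mathbb P\big(|Y_\theta|\ge5w/6\big)\le5^{n/2}e^{-5n}.$$

Take a $\tfrac12$-net of $S^{n-1}$ with at most $5^n$ points. With probability at least $1-5^{3n/2}e^{-5n}\ge1-e^{-2n}$, every net point satisfies $|Y_\theta|<5w/6$. Every unit vector $x$ has a net point $\theta$ with $\langle x,\theta\rangle\ge7/8$. So on this event
$$h_D(x)\ge\langle x,w\theta+Y_\theta\rangle\ge\Big(\frac78-\frac56\Big)w>0\qquad\text{for all }x\in S^{n-1}.$$
Since $D$ is compact and convex, the separation theorem gives $0\in D$. ∎

Now let $1<p\le\infty$, let $q$ be the conjugate exponent, and let $\sigma_1\ge\sigma_2\ge\dots\ge0$. The associated $p$-ellipsoid is
$$\mathcal E_p=\{(\sigma_jx_j)_{j\le N}:\|x\|_p\le1\}.$$

**Corollary 4** (the dichotomy, [GLTV, Theorem 1.10]).

1. *If $\sum_j\sigma_j^q<\infty$, there is a sequence $\varepsilon_n\to0$ such that $\mathbb P\big(\sqrt n\,\mathcal R_n(\mathcal E_p)\le\varepsilon_n\big)\ge1-e^{-n}$ for all $1\le n<N$.*
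2. *If $\sum_j\sigma_j^q=\infty$, there is a function $f(N)\to\infty$ such that $\mathbb P\big(\mathcal R_n(\mathcal E_p)\ge\sigma_1/2\big)\ge1-e^{-2n}$ for all $1\le n\le f(N)$.*

Part 1 is due to [6]. The statement in [GLTV] leaves its probability implicit, and the proof there gives $1-e^{-\gamma n}$.

*Proof.* Take $E=\operatorname{span}(e_{k+1},\dots,e_N)$ and $S=(\sum_{k<j\le N}\sigma_j^q)^{1/q}$. Then $h_T(x)=\|(\sigma_jx_j)_{k<j\le N}\|_q$. Two applications of Jensen's inequality give
$$\sqrt{2/\pi}\;S\le w\le c_qS,$$
where $c_q$ is the $L^q$ norm of a standard normal variable.

For part 1, take $k=\lfloor n/2\rfloor$, so that $d>n/2$, and put $\varepsilon_n=400e^2c_q(\sum_{j>k}\sigma_j^q)^{1/q}$. For every $t>\varepsilon_n/\sqrt n$, Theorem 2 gives $\mathbb P(\mathcal R_n(\mathcal E_p)>t)\le e^{-2d}\le e^{-n}$. Now let $t$ decrease to $\varepsilon_n/\sqrt n$.

For part 2, all $\sigma_j$ are positive. Take $k=1$, so that $\rho=\sigma_1$ and $\delta=1$. Put $f(N)=S/(18\pi\sigma_1)$, which is less than $N$ and tends to infinity. By Hölder's inequality, every $z\in T$ satisfies $|z|^2\le\|z\|_\infty\|z\|_1\le\sigma_1S$. So for $1\le n\le f(N)$,
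$$\frac{w^2}{36n}\ge\frac{S^2}{18\pi n}\ge\sigma_1S\ge\max(r^2,\sigma_1^2).$$
Proposition 3 therefore applies, and its lower bound is at least $\sigma_1/2$. ∎
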